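\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CDS}{\mathcal{CDS}}
\newcommand{\dC}{d_{\mathcal{C}}}

\begin{document}

\title[High distance via fibers and intersection numbers]
{High distance Heegaard splittings via fibers and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of two theorems of Lustig and Moriah. Their train track
criterion for the Hempel distance is proved by passing a single $I$-fiber down the
tower of derived train tracks. Their theorem on surgery on knots in $S^3$ is proved
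independently, from two inequalities for intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The purpose of this paper is to give short and elementary proofs of the two principal
results of Lustig and Moriah \cite{LM1} on the distance of Heegaard splittings. The
first concerns surgery:

\medskip
\noindent
{\bf Theorem \ref{surgery}.}
{\it Let $M = V \cup_\Sigma W$ be a Heegaard splitting of genus $g \geq 2$ of a closed
orientable $3$-manifold, and let $n \geq 0$. There is a knot $k \subset \Sigma$ such
that, for every integer $m \neq 0$, horizontal $\frac1m$-surgery on $k$ yields a
manifold with a Heegaard splitting $V_m \cup_\Sigma W$ of distance
$$d(V_m, W) \geq n\,.$$}

Here $d$ is Hempel's distance \cite{He}, recalled in Section \ref{curves}. The case
$M = S^3$ gives Theorem 5.3 of \cite{LM1}, where four consecutive values of $m$ are
excluded. The form stated above comes from the sequel \cite{LM2}. The second result is
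the distance criterion, Theorem 4.7 of \cite{LM1}:

\medskip
\noindent
{\bf Theorem \ref{criterion}.}
{\it Let $M = V \cup_\Sigma W$ be a Heegaard splitting, and suppose that neither of the
systems $\D \in \CDS(V)$ and $\E \in \CDS(W)$ has a wave with respect to the other.
Let $\tau_0 \supset \tau_1 \supset \ldots \supset \tau_n$, $n \geq 2$, be a tower of
derived train tracks, where $\tau_0$ is a complete fat train track with exceptional
fibers $\E$. If $\tau_n$ carries $\D$, then
$$d(V, W) \geq n\,.$$}

The terminology is recalled in Sections \ref{curves} and \ref{fibers}. In \cite{LM1}
the first theorem is deduced from the second, by means of laminations and an analysis
of twisting numbers. Our two proofs are independent of each other, and they share only
Section \ref{curves}.

For Theorem \ref{criterion} we reverse the induction of \cite{LM1}. That induction,
which follows Masur and Minsky \cite{MM}, starts at a meridian of $V$ and isotopes the
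curves of a path in the curve complex onto the tracks of the tower. We start at a
meridian of $W$ and show that the $j$-th curve of the path runs along an $I$-fiber of
$\tau_j$. No curve has to be moved onto a train track.

For Theorem \ref{surgery} we replace the tower by nested sets of curves, each defined
by one inequality between two intersection numbers. The proof uses no train tracks,
laminations or subsurface projections. Apart from elementary topology, it quotes only
the textbook estimate for intersection numbers under a Dehn twist.

The sources of the individual ideas are given in Remarks \ref{sources1} and
\ref{sources2}.

\section{Curves, seams and waves}\label{curves}

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g \geq 2$. A
{\it curve} is an essential simple closed curve on $\Sigma$, usually taken up to
isotopy, and $i(x,y)$ is the geometric intersection number. The distance $\dC(x,y)$ in
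the curve complex is the least $r$ for which there are curves
$x = y_0, \ldots, y_r = y$ with $i(y_j, y_{j+1}) = 0$ for all $j$. A {\it meridian} of
a handlebody $V$ with $\partial V = \Sigma$ is a curve that bounds a disk in $V$. The
{\it distance} $d(V,W)$ of a splitting $V \cup_\Sigma W$ is the least distance between
a meridian of $V$ and a meridian of $W$.

A curve is {\it tight} with respect to a system of disjoint curves if it meets the
system in the least possible number of points, or equivalently, if they form no bigon.
If two systems are tight with respect to each other, then any further curve can be made
tight with respect to both without moving them (see \cite[\S 1.2 and Lemma 3.3]{FM}).

A {\it complete decomposing system} $\D$ is a system of disjoint curves that cuts
$\Sigma$ into pairs-of-pants, which we call the {\it pants of $\D$}. We write
$\D \in \CDS(V)$ if all curves of $\D$ are meridians of $V$. Every meridian belongs to
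such a system.

\begin{definition}
An essential simple arc in a pair-of-pants is a {\it seam} if it joins two different
boundary circles, and a {\it wave} otherwise. Let $x$ be tight with respect to $\D$. It
{\it has a wave} with respect to $\D$ if it contains a wave in one of the pants of
$\D$. It is {\it seamed} with respect to $\D$ if in each of these pants it contains all
three seams, that is, a seam between any two boundary circles.
\end{definition}

The following well known lemma is all that we need to know about meridians.

\begin{lemma}\label{wave}
Let $\D \in \CDS(V)$, and let $D$ be a meridian of $V$ that is tight with respect to
$\D$.
\begin{enumerate}
\item[(a)] For one of the pants $P$ of $\D$, some component $\omega$ of $D \cap P$ is
disjoint from two boundary circles of $P$ and separates them.
\item[(b)] If $x$ is seamed with respect to $\D$, then $i(x,D) > 0$. In particular $D$
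is not seamed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ misses $\D$, it is boundary parallel in some $P$, and we take $\omega = D$.
Otherwise choose disks bounded by $D$ and by $\D$ that meet only in arcs. An outermost
arc on the first disk cuts off a subarc $\omega$ of $D$ that lies in some $P$ and has
both ends on one boundary circle. By tightness $\omega$ is a wave, so it separates the
other two circles.

(b) If $i(x,D) = 0$, we can make both curves tight and disjoint from each other. But
$\omega$ meets every seam that joins the two circles from (a).
\end{proof}

\section{Fibers of derived train tracks}\label{fibers}

We first recall the definitions of \cite{LM1}. A {\it train track} $\tau \subset \Sigma$
is a compact subsurface fibered by intervals, with finitely many {\it cusps} on its
boundary, at each of which two fibers meet end to end. A fiber is {\it regular} if it
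contains no cusp. A system of curves is {\it carried} by $\tau$ if it lies in $\tau$ and
is transverse to the fibers.

In a {\it complete fat train track with exceptional fibers $\E$}, the non-regular fibers
make up the complete decomposing system $\E$. Each of the pants of $\E$ is the union of
two complementary triangles, whose vertices are cusps, and three fibered rectangles of
the track, one joining each pair of boundary circles.

A train track $\tau'$ {\it derived} from $\tau$ is obtained by slitting $\tau$ open along
disjoint simple arcs transverse to the fibers, one starting at each cusp. Each of these
{\it unzipping paths of $\tau$} is required to meet every fiber of $\tau$. (In
\cite{LM1} they are also chosen as short as possible, which we do not need.) The fibers
of $\tau'$ are the pieces into which the unzipping paths cut the fibers of $\tau$. In a
{\it tower}, each track is derived from the preceding one.

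In this section $\D$, $\E$ and $\tau_0 \supset \ldots \supset \tau_n$ are as in Theorem
\ref{criterion}. Thus $\D$ is carried by every $\tau_j$ and misses all unzipping paths.
It meets the pants of $\E$ in seams, so that $\D$ and $\E$ are tight with respect to
each other. For a fiber $\sigma$ we denote by $\sigma^\circ$ the smallest subarc of
$\sigma$ that contains $\sigma \cap \D$.

\begin{lemma}\label{slide}
Let $\sigma$ be a regular fiber of $\tau_j$, where $j \leq n-1$.
\begin{enumerate}
\item[(a)] Every curve of $\D$ meets $\sigma$.
\item[(b)] Let $\sigma' \not\subset \sigma$ be a regular fiber of $\tau_{j+1}$ that meets
$\D$. Then $\sigma'^{\,\circ}$ can be slid along $\D$ through the fibers of $\tau_j$, in
both directions, until it first arrives in $\sigma$. It thus sweeps out a rectangle whose
two ends lie in $\sigma^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a segment of a regular fiber $\sigma'$ of $\tau_{j+1}$, each of whose endpoints
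lies on $\D$ or on an unzipping path of $\tau_j$. Slide it through the fibers of $\tau_j$,
letting its endpoints follow these curves or paths. Suppose that it is obstructed, that
is, a cusp of $\tau_j$ runs into its interior. The unzipping path from this cusp travels
backwards through the rectangle swept out so far. It cannot cross the two long sides of
the rectangle, and it cannot reach $\sigma'$, which is a fiber of $\tau_{j+1}$. So it lies
in the rectangle, and it meets $\sigma$. Hence {\it the segment is not obstructed before
it has reached $\sigma$.}

For (a), choose $\sigma'$ through a point of the given curve. Since every fiber of
$\tau_j$ is cut by the unzipping paths, $\sigma'$ has an endpoint on such a path $\zeta$.
Slide the segment between the curve and $\zeta$ in a direction in which $\zeta$ meets
$\sigma$. For (b), slide $\sigma'^{\,\circ}$. Its endpoints eventually reach $\sigma$ in
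both directions, by (a).
\end{proof}

\begin{lemma}\label{seams}
Let $\sigma$ be a regular fiber of $\tau_j$, where $j \leq n-2$. Then $\sigma^\circ$
contains all three seams in each of the pants of $\D$.
\end{lemma}

\begin{proof}
Each such pair-of-pants $P$ contains a complementary triangle $\Delta$ of $\tau_{j+1}$,
as otherwise the fibers would foliate $P$ and give $\chi(P) = 0$. By Lemma \ref{slide}
(a), $\D$ meets every regular fiber of $\tau_{j+1}$. So the strand of $\D$ nearest to a
side of $\Delta$ is parallel to that entire side: only a cusp could come between them,
and beyond this cusp there would be fibers that miss $\D$. Let
$\alpha_1, \alpha_2, \alpha_3 \subset \partial P$ be these three strands.

Any two sides of $\Delta$ contain the two banks of a slit. This slit begins at a cusp of
$\tau_0$, hence on $\E$, and it ends with an unzipping path of $\tau_j$, which crosses
$\sigma$. Thus any two of the $\alpha_r$ are joined in $P$ both by an arc of $\E$ and by
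an arc of $\sigma^\circ$. The arcs of $\E$ are seams, since $\E$ has no waves with respect
to $\D$. So the $\alpha_r$ lie on three different boundary circles of $P$, and the arcs of
$\sigma^\circ$ are the three seams.
\end{proof}

\begin{definition}
A curve {\it follows} the fiber $\sigma$ if it is isotopic to a curve that is tight with
respect to $\D$ and contains $\sigma^\circ$.
\end{definition}

\begin{remark}\label{crossing}
Let $R$ be a rectangle made of segments of fibers, with its two long sides on $\D$, and
let $z$ be tight with respect to $\D$. Suppose that a component of $z \cap R$ meets $\D$
but misses the two ends of $R$. It cannot turn back between two strands of $\D$, as this
would create a bigon. So it crosses $R$ from one long side to the other, and an isotopy
of $\Sigma$ preserving $\D$ moves it onto any given interior segment of $R$.
\end{remark}

\begin{proposition}\label{step}
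If $y$ follows a regular fiber $\sigma$ of $\tau_j$, where $j \leq n-3$, then every curve
$z$ with $i(y,z) = 0$ follows a regular fiber of $\tau_{j+1}$.
\end{proposition}

\begin{proof}
Realize $y$ and $z$ as disjoint curves, tight with respect to $\D$, with
$\sigma^\circ \subset y$. By Lemma \ref{seams} the curve $y$ meets every curve of $\D$, so
$z$ is not isotopic to one of them. Hence $z$ meets $\D$. Choose an intersection point. It
does not lie on $\sigma$, and after a small isotopy it lies on a regular fiber $\sigma'$ of
$\tau_{j+1}$. The rectangle of Lemma \ref{slide} (b) has its ends in $\sigma^\circ$, so $z$
misses them. By Remark \ref{crossing}, $z$ follows $\sigma'$.
\end{proof}

\section{The distance criterion}\label{heegaard}

We keep the notation of Section \ref{fibers}.

\begin{lemma}\label{start}
Every meridian $E$ of $W$ follows a regular fiber of $\tau_0$.
\end{lemma}

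\begin{proof}
Make $E$ tight with respect to both $\D$ and $\E$. By Lemma \ref{wave} (a), in one of the
pants $Q$ of $\E$ a component $\omega$ of $E \cap Q$ misses two boundary circles and
separates them. By Lemma \ref{slide} (a), $\D$ passes through the rectangle of
$\tau_0 \cap Q$ that joins these two circles. Let $R$ be the part of this rectangle
between the outermost strands of $\D$. Then $\omega$ meets these strands and misses the
ends of $R$, so that Remark \ref{crossing} applies.
\end{proof}

\begin{theorem}\label{criterion}
Let $M = V \cup_\Sigma W$ be a Heegaard splitting, and suppose that neither of the
systems $\D \in \CDS(V)$ and $\E \in \CDS(W)$ has a wave with respect to the other.
Let $\tau_0 \supset \tau_1 \supset \ldots \supset \tau_n$, $n \geq 2$, be a tower of
derived train tracks, where $\tau_0$ is a complete fat train track with exceptional
fibers $\E$. If $\tau_n$ carries $\D$, then $d(V, W) \geq n$.
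\end{theorem}

\begin{proof}
Otherwise there are curves $y_0, \ldots, y_{n-1}$, not necessarily distinct, with
$i(y_j, y_{j+1}) = 0$, such that $y_0$ is a meridian of $W$ and $y_{n-1}$ is a meridian of
$V$. By Lemma \ref{start} and Proposition \ref{step}, $y_j$ follows a regular fiber of
$\tau_j$ for every $j \leq n-2$. So $y_{n-2}$ is seamed with respect to $\D$, by Lemma
\ref{seams}. Now Lemma \ref{wave} (b) gives $i(y_{n-2}, y_{n-1}) > 0$, a contradiction.
\end{proof}

\begin{remark}\label{sources1}
Lemma \ref{slide} (a) and the observation on nearest strands in Lemma \ref{seams}
correspond to Lemmas 2.9 and 2.4 of \cite{LM1}. The idea that a curve is forced across a
whole family of parallel arcs comes from the stacks of Hempel \cite{He}, which build on
work of Casson, Gordon and Kobayashi and were taken further by Evans \cite{Ev}.

Reversing the induction removes three steps of the original proof. These are the isotopy
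of a disjoint curve onto a track \cite[Lemma 2.5]{LM1}, its more delicate version for arcs
\cite[Lemma 3.9]{LM1}, whose proof was corrected in \cite[Proposition 2.11]{LM2}, and the
classification of pants carried by a track, with the analysis of their waves
\cite[4.4--4.6]{LM1}.
\end{remark}

\section{Surgery on knots}\label{knots}

This section does not depend on Sections \ref{fibers} and \ref{heegaard}.

\subsection*{5.A. Intersection numbers}

We write $\delta_c$ for the Dehn twist along $c$. The following estimate is
\cite[Proposition 3.4]{FM}; see also \cite[Expos\'e 4]{FLP}.

\begin{lemma}\label{twist}
Let $c_1, \ldots, c_r$ be disjoint curves and $\delta = \delta_{c_1} \cdots \delta_{c_r}$.
For all curves $x, z$ and all $m \in \mathbb{Z}$,
$$\Big|\, i(\delta^m(x), z) - |m| \sum_{s=1}^r i(x,c_s)\, i(c_s,z) \,\Big| \leq i(x,z)\,.$$
\end{lemma}

Two curves $a, c$ form a {\it filling pair} if $i(x,a) + i(x,c) > 0$ for every curve $x$.
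When tight, they then cut $\Sigma$ into disks, and since $g \geq 2$ one has
$i(a,c) \geq 2$.

\begin{lemma}\label{product}
If $a, c$ is a filling pair, then for all curves $x, z$,
$$i(x,z) \leq \big(i(x,a) + i(x,c)\big)\big(i(z,a) + i(z,c)\big)\,.$$
\end{lemma}

\begin{proof}
Make $x$ and $z$ tight with respect to $a$ and $c$, in general position. The two factors
count the arcs into which $a \cup c$ cuts $x$ and $z$. Straighten these arcs to chords of
the complementary disks. Two chords meet at most once.
\end{proof}

\begin{lemma}\label{seamed}
Let $\E$ be a complete decomposing system.
\begin{enumerate}
\item[(a)] A curve is seamed with respect to $\E$ if and only if, for each of the pants
of $\E$, its intersection numbers $m_1, m_2, m_3$ with the three boundary circles satisfy
the strict triangle inequalities.
\item[(b)] Seamed curves exist, and each of them belongs to a filling pair.
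\end{enumerate}
\end{lemma}

\begin{proof}
(a) A wave based at the first circle excludes seams between the other two, and it forces
$m_1 > m_2 + m_3$. If there is no wave, the number of such seams is
$(m_2 + m_3 - m_1)/2$.

(b) Draw three disjoint seams in each pair-of-pants and join them across $\E$, so as to
obtain as few closed components as possible. The two points on any curve of $\E$ then lie
on the same component, since otherwise a half twist there would merge two components. As
$\Sigma$ is connected, there is only one component. It forms no bigon with $\E$, so it is
a seamed curve.

Let $c$ be any seamed curve, and let $\delta$ be the product of the twists along $\E$. By
Lemma \ref{twist}, a curve disjoint from $c$ and $\delta(c)$ is disjoint from $\E$. It
then belongs to $\E$ and meets $c$, which is absurd. So $c, \delta(c)$ is a filling pair.
\end{proof}

\subsection*{5.B. Half-spaces}

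To an ordered filling pair $a, c$ we associate the set of curves
$$H(a,c) = \{\, x \mid i(x,c) \leq i(x,a) \,\}\,,$$
which we call a {\it half-space}. The pair $c, \delta_c^N(a)$ also fills. The next
proposition says that its half-space shrinks to $c$ as $N$ grows.

\begin{proposition}\label{shrink}
Let $a, c$ be a filling pair, let $N \geq 1$, and let $y \in H(c, \delta_c^N(a))$. Then
$i(y,c) > 0$, and every curve $z$ satisfies
\begin{equation}\label{key}
\left|\, \frac{i(y,z)}{N\, i(y,c)} - i(c,z) \,\right|
\leq \frac{2}{N} \big(i(a,z) + i(c,z)\big)\,.
\end{equation}
In particular, if $N = 4$ and $i(y,z) = 0$, then $z \in H(a,c)$.
\end{proposition}

\begin{proof}
Put $x = \delta_c^{-N}(y)$. Then $i(x,c) = i(y,c)$, and the hypothesis on $y$ says that
$i(x,a) \leq i(y,c)$. Hence $0 < i(x,a) + i(x,c) \leq 2\, i(y,c)$. By Lemmas \ref{twist}
and \ref{product},
$$\big|\, i(y,z) - N\, i(y,c)\, i(c,z) \,\big| \leq i(x,z)
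\leq 2\, i(y,c) \big(i(a,z) + i(c,z)\big)\,,$$
which is \eqref{key}. For $N = 4$ and $i(y,z) = 0$ it reduces to $i(c,z) \leq i(a,z)$.
\end{proof}

\begin{proposition}\label{avoid}
For every Heegaard splitting $V \cup_\Sigma W$, some half-space contains no meridian of
$V$ or of $W$.
\end{proposition}

\begin{proof}
We first find one or two complete decomposing systems such that some curve $c$ is seamed
with respect to all of them, while no meridian of $V$ or $W$ is. Choose $\E \in \CDS(W)$.
By Lemma \ref{wave} (b), no meridian of $W$ is seamed with respect to $\E$. If the same
holds for the meridians of $V$, then $\E$ alone will do, by Lemma \ref{seamed} (b).

Otherwise some meridian $D$ of $V$ is seamed with respect to $\E$. Extend $D$ to a system
$\D \in \CDS(V)$, let $x$ be seamed with respect to $\D$, and put $c = \delta_D^t(x)$. The
twist preserves $\D$, so $c$ is seamed with respect to $\D$. By Lemma \ref{twist},
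$$\frac{i(c,z)}{t\, i(x,D)} \longrightarrow i(D,z) \qquad (t \to \infty)$$
for every curve $z$. The inequalities of Lemma \ref{seamed} (a) are strict and
homogeneous, so for large $t$ the curve $c$ is also seamed with respect to $\E$. By Lemma
\ref{wave} (b), the systems $\D$ and $\E$ will do.

Now complete $c$ to a filling pair $a, c$, and apply \eqref{key} to the finitely many
curves $z$ of the chosen systems. The right hand side does not depend on $y$. So for large
$N$, by Lemma \ref{seamed} (a) again, every $y \in H(c, \delta_c^N(a))$ is seamed with
respect to these systems, and hence is not a meridian.
\end{proof}

\subsection*{5.C. Horizontal surgery}

For a curve $k$ on a Heegaard surface $\Sigma$, {\it horizontal $\frac1m$-surgery} is
$\frac1m$-surgery on $k$ with respect to the framing given by $\Sigma$. It amounts to
regluing the handlebodies by $\delta_k^m$ \cite{Li}. The resulting manifold thus has a
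splitting $V_m \cup_\Sigma W$, where the meridians of $V_m$ are the images under
$\delta_k^m$ of those of $V$. The sign convention for $m$ plays no role below.

\begin{theorem}\label{surgery}
Let $M = V \cup_\Sigma W$ be a Heegaard splitting of genus $g \geq 2$ of a closed
orientable $3$-manifold, and let $n \geq 0$. There is a knot $k \subset \Sigma$ such that
$d(V_m, W) \geq n$ for every integer $m \neq 0$.
\end{theorem}

\begin{proof}
Let $H(c_0,c_1)$ be a half-space as in Proposition \ref{avoid}, and define
$$c_{j+2} = \delta_{c_{j+1}}^4(c_j)\,, \qquad H_j = H(c_j, c_{j+1}) \qquad (j \geq 0)\,.$$
By Proposition \ref{shrink}, every curve at distance at most $1$ from a curve of $H_{j+1}$
lies in $H_j$. So every curve at distance at most $n$ from a curve of $H_n$ lies in $H_0$,
and therefore is not a meridian of $V$ or of $W$.

Put $a = c_n$ and $k = c_{n+1}$, and let $D$ be a meridian of $V$. Since $D \notin H_n$,
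we have $i(D,a) < i(D,k)$. For $m \neq 0$, Lemma \ref{twist} and $i(k,a) \geq 2$ give
$$i(\delta_k^m(D), a) \geq |m|\, i(D,k)\, i(k,a) - i(D,a) > i(D,k)
= i(\delta_k^m(D), k)\,.$$
Thus every meridian of $V_m$ lies in $H_n$, and so has distance greater than $n$ from
every meridian of $W$.
\end{proof}

Taking $M = S^3$ with its standard splitting of any genus $g \geq 2$, we obtain Theorem 5.3
of \cite{LM1}, with $m_0 = 0$.

\begin{remark}\label{sources2}
The half-spaces are the ping-pong sets used by Ishida \cite{Is} and Hamidi-Tehrani
\cite{HT2} to find free groups generated by Dehn twists, and the last displayed inequality
is their ping-pong step. Lemma \ref{product} is standard; see \cite[Lemma 1.6]{HT1}. What
we add is that the two inequalities make these sets nest in the curve complex. Seamed
curves go back to Kobayashi \cite{Ko}, and the filling pair in Lemma \ref{seamed} is the
one from \cite[Proposition 3.5]{FM}. Iterated twisting is a familiar way to produce distant
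curves; see for example \cite{AT}.

The overall plan is a finite version of the argument of Kobayashi and Luo in
\cite[Theorem 2.7]{He}. Proposition \ref{shrink} replaces the passage to a limiting
lamination. Proposition \ref{avoid} replaces Masur's theorem \cite{Ma} that the meridians
are nowhere dense among projective measured laminations, and the device of twisting along a
meridian is borrowed from that setting.

Two related results give information that we do not recover. Using train tracks and a
theorem of Kerckhoff \cite{Ke}, Lustig and Moriah \cite{LM2} show that the curves $k$ as in
Theorem \ref{surgery} are generic. Yoshizawa \cite{Yo} determines the distance of a twisted
splitting up to an error of $2$, provided that the exponent exceeds a bound which grows
with that distance.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT}
T. Aougab, S. J. Taylor, \emph{Small intersection numbers in the curve graph},
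arXiv:1310.4711.

\bibitem{Ev}
T. Evans, \emph{High distance Heegaard splittings of $3$-manifolds},
Topology Appl. \textbf{153} (2006), 2631--2647.

\bibitem{FM}
B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{FLP}
A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces},
Ast\'erisque \textbf{66--67} (1979).

\bibitem{HT1}
H. Hamidi-Tehrani, \emph{Groups generated by powers of Dehn twists},
arXiv:math/9809155.

\bibitem{HT2}
H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern
problem}, Algebr. Geom. Topol. \textbf{2} (2002), 1155--1178.

\bibitem{He}
J. Hempel, \emph{3-manifolds as viewed from the curve complex},
Topology \textbf{40} (2001), 631--657.

\bibitem{Is}
A. Ishida, \emph{The structure of subgroup of mapping class groups generated by two Dehn
twists}, Proc. Japan Acad. Ser. A \textbf{72} (1996), 240--241.

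\bibitem{Ke}
S. Kerckhoff, \emph{The measure of the limit set of the handlebody group},
Topology \textbf{29} (1990), 27--40.

\bibitem{Ko}
T. Kobayashi, \emph{Heights of simple loops and pseudo-Anosov homeomorphisms},
in Braids (Santa Cruz, CA, 1986), Amer. Math. Soc., 1988, 327--338.

\bibitem{Li}
W. B. R. Lickorish, \emph{A representation of orientable combinatorial $3$-manifolds},
Ann. of Math. \textbf{76} (1962), 531--540.

\bibitem{LM1}
M. Lustig, Y. Moriah, \emph{High distance Heegaard splittings via fat train tracks},
arXiv:0706.0599.

\bibitem{LM2}
M. Lustig, Y. Moriah, \emph{Horizontal Dehn surgery and genericity in the curve complex},
arXiv:0711.4492.

\bibitem{Ma}
H. Masur, \emph{Measured foliations and handlebodies},
Ergodic Theory Dynam. Systems \textbf{6} (1986), 99--116.

\bibitem{MM}
H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity},
Invent. Math. \textbf{138} (1999), 103--149.

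\bibitem{Yo}
M. Yoshizawa, \emph{High distance Heegaard splittings via Dehn twists},
Algebr. Geom. Topol. \textbf{14} (2014), 979--1004.

\end{thebibliography}

\end{document}
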